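\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Oe}{\Omega_1}
\newcommand{\Ot}{\Omega_2}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Hadamard Asymptotics for Dirichlet Eigenvalues\\ under Arbitrary Perturbations of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet eigenvalues of an arbitrary open set that agrees with a reference domain outside a boundary layer of width $d$. We prove that Hadamard's formula holds for every such set, once the displacement of the boundary is averaged by harmonic measure. The remainder is $o(d)$ for a class of reference domains containing all Lipschitz domains, and $O(d^{1+\alpha})$ for $C^{1,\alpha}$-domains. We deduce a necessary and sufficient condition for the classical formula to hold for all eigenvalues. For Lipschitz graphs, the condition is that the squared $H^{1/2}$-seminorm of the displacement is $o(d)$. Our integrability assumption on the reference domain is also shown to be necessary.
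\end{abstract}

\section{Introduction}\label{s:intro}

Rayleigh \cite{Ray} studied the effect of a small change of shape on the frequencies of a membrane, and Hadamard \cite{Had} computed the first variation. If a smooth boundary $\Gamma$ is moved the distance $\sigma=dh$ along the outer normal $\nu$, with $h$ smooth and $d$ small, then a simple Dirichlet eigenvalue with normalized eigenfunction $\vp$ changes by
\begin{equation}\label{had}
-\int_\Gamma \sigma\,(\partial_\nu\vp)^2\,dS+o(d).
\end{equation}
See Henrot and Pierre \cite{HP} for deformations by a fixed vector field and for the role of this formula in shape optimization.

Kozlov and Thim \cite{KT} asked how little regularity \eqref{had} requires. They proved it for $C^1$-domains and graph perturbations whose slope tends uniformly to zero. For $C^{1,\alpha}$-domains and slopes $O(d^\alpha)$ they obtained the remainder $O(d^{1+\alpha})$, and they showed by a periodic example that \eqref{had} can fail for Lipschitz perturbations. Earlier, Kozlov \cite{K06} and Kozlov and Nazarov \cite{KN} had found non-classical leading terms for rough perturbations of Lipschitz domains, as well as sufficient conditions for \eqref{had}. The abstract theorems of Kozlov \cite{K13} and of Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS} express the shift of an eigenvalue through correctors, one for each eigenfunction. Stability estimates in rougher domains are given by Lemenant, Milakis and Spinolo \cite{LMS}.

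Our purpose is to remove all regularity assumptions on the perturbed set and to decide exactly when \eqref{had} holds. One harmonic function, independent of the eigenvalue, turns out to govern both questions.

Let $\Oe\subset\R^n$, $n\ge2$, be a bounded domain with boundary $\Gamma$, and let $S$ be the $(n-1)$-dimensional Hausdorff measure on $\Gamma$. Throughout the paper we assume the following.

\medskip\noindent{\bf Assumption (A).} There are $c_0,r_0>0$ such that, for $p\in\Gamma$ and $0<r<r_0$,
\[
|B(p,r)\cap\Oe|\ge c_0r^n,\qquad |B(p,r)\setminus\Oe|\ge c_0r^n,\qquad S(B(p,r))\le c_0^{-1}r^{n-1}.
\]

We write $\Lambda_1\le\Lambda_2\le\cdots$ for Dirichlet eigenvalues and extend eigenfunctions by zero. Fix an eigenvalue $\lambda=\Lambda_{m+1}(\Oe)=\dots=\Lambda_{m+J}(\Oe)$ of multiplicity $J$, with eigenspace $X$, and put
\[
q(u,v)=\int_{\R^n}(\nabla u\cdot\nabla v-\lambda uv)\,dx .
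\]
The second assumption says only that the integral in \eqref{had} makes sense.

\medskip\noindent{\bf Assumption (B).} For each $\vp\in X$ there is a function $\partial_\nu\vp\in L^2(\Gamma)$ such that $q(\vp,z)=\int_\Gamma z\,\partial_\nu\vp\,dS$ for all $z\in C_c^\infty(\R^n)$.

\medskip
Both assumptions hold in every Lipschitz domain \cite{JK}, and also in polyhedra that are not Lipschitz (Section~\ref{s:ex}). For $s\in L^\infty(\Gamma)$, let $\kappa_1(s)\le\dots\le\kappa_J(s)$ be the eigenvalues of the following problem for $\vp\in X$, normalized so as to agree with \eqref{had}:
\begin{equation}\label{kappa}
\kappa\int_{\Oe}\vp\psi\,dx=-\int_\Gamma s\,\partial_\nu\vp\,\partial_\nu\psi\,dS\quad\text{for all }\psi\in X .
\end{equation}

Let $\rho$ be the signed distance to $\Gamma$, positive in $\Oe$. A \emph{perturbation} is any open set $\Ot$ such that
\begin{equation}\label{pert}
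\{\rho>d\}\subset\Ot\subset\{\rho>-d\}.
\end{equation}
It may have cracks, holes or infinitely many components. We put $\mu_j=\Lambda_{m+j}(\Ot)$, $j=1,\dots,J$. Define $U$ and $E$ by
\begin{equation}\label{U}
\Delta U=0\ \text{ in }\Ot,\qquad U-\rho\in H^1_0(\Ot),\qquad E=\int_{\Ot}|\nabla U|^2\,dx .
\end{equation}
Thus $-U(x)$ is the mean outward distance from $\Gamma$ to $\partial\Ot$ with respect to the harmonic measure of $\Ot$ at $x$.

A bounded function $w$ vanishing outside $\{|\rho|<2d\}$ is transferred to $\Gamma$ by
\[
\Pi w(p)=\int_{B(p,3d)}\frac{w(x)}{S(B(x,3d))}\,dx,\qquad p\in\Gamma .
\]
The \emph{effective displacement} is the following local average of $-U$:
\begin{equation}\label{sigmastar}
\sigma^*=-\Pi\bigl(d^{-1}U\,1_T\bigr),\qquad T=\{d<\rho<2d\}.
\end{equation}
It satisfies $|\sigma^*|\le Cd$ and does not depend on $\lambda$.

\begin{theorem}\label{t:main}
Suppose that {\rm(A)} and {\rm(B)} hold. Then, uniformly over all open sets $\Ot$ satisfying \eqref{pert},
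\begin{equation}\label{main}
\mu_j-\lambda=\kappa_j(\sigma^*)+o(d),\qquad j=1,\dots,J .
\end{equation}
If $\Oe$ is a $C^{1,\alpha}$-domain with $0<\alpha<1$, the remainder is $O(d^{1+\alpha})$, again uniformly.
\end{theorem}

The classical formula uses volume in place of harmonic measure. We call $\sigma\in L^\infty(\Gamma)$ a \emph{displacement} of $\Ot$ if, with a constant $C$ independent of $d$, we have $|\sigma|\le Cd$ and
\begin{equation}\label{disp}
\Bigl|\int_\Gamma F\sigma\,dS-\int_{\R^n}F\,(1_{\Ot}-1_{\Oe})\,dx\Bigr|\le Cd^2\|F\|_{W^{1,\infty}}
\quad\text{for all }F\in W^{1,\infty}(\R^n).
\end{equation}
One choice is always $\sigma=\Pi(1_{\Ot}-1_{\Oe})$. For graphs the usual choice is \eqref{siggraph} below.

\begin{theorem}\label{t:iff}
Suppose that {\rm(A)} and {\rm(B)} hold. Let $\sigma$ be a displacement of $\Ot$, and let $R_j=\mu_j-\lambda-\kappa_j(\sigma)$ be the error in the classical formula.
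\begin{enumerate}
\item[\rm(i)] $R_j\ge -o(d)$, uniformly in $\Ot$.
\item[\rm(ii)] Along any sequence of perturbations with $d\to0$, the condition $E=o(d)$ implies $R_j=o(d)$ for all $j$. If $\lambda$ is the first eigenvalue, then conversely $R_1=o(d)$ implies $E=o(d)$.
\item[\rm(iii)] If $\Oe$ is a $C^{1,\alpha}$-domain, then $-Cd^{1+\alpha}\le R_j\le C(E+d^{1+\alpha})$. For the first eigenvalue we also have $R_1\ge cE-Cd^{1+\alpha}$ with $c>0$.
\end{enumerate}
\end{theorem}

We do not claim that (A) is necessary. Under (A), however, (B) cannot be weakened.

\begin{theorem}\label{t:B}
Suppose that {\rm(A)} holds. If {\rm(B)} holds, then $|\mu_j-\lambda|\le Cd$ for all perturbations. If {\rm(B)} fails, then $(\mu_J-\lambda)/d\to\infty$ as $d\to0$ for $\Ot=\{\rho>d\}$.
\end{theorem}

The condition on $E$ becomes explicit in the Lipschitz class of \cite{KT}. Let $\Gamma$ be covered by finitely many fixed cylinders $\mathcal C_i=B_i\times(-\delta_i,\delta_i)$, each with its own orthonormal coordinates $(y',y_n)$, such that
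\[
\Omega_l\cap\mathcal C_i=\{y\in\mathcal C_i: y_n>h_i^{(l)}(y')\},\qquad l=1,2 .
\]
Here the $h_i^{(l)}$ have a fixed Lipschitz constant, $|h_i^{(1)}|\le\delta_i/2$, and $w_i=h_i^{(1)}-h_i^{(2)}$ satisfies $|w_i|\le Cd$. We then call $\Ot$ a \emph{graph perturbation}. Fix balls $B_i'\Subset B_i$ whose cylinders still cover $\Gamma$, and a smooth partition of unity $\chi_i$ near $\Gamma$ subordinate to these cylinders. Put
\begin{equation}\label{siggraph}
\sigma=\sum_i\chi_ia_iw_i,\qquad a_i=\bigl(1+|\nabla h_i^{(1)}|^2\bigr)^{-1/2},
\end{equation}
and
\[
Q=\sum_i[w_i]^2,\qquad [w]^2=\int_{B_i'}\int_{B_i'}\frac{|w(x')-w(y')|^2}{|x'-y'|^{n}}\,dx'dy' .
\]

\begin{corollary}\label{c:graph}
For graph perturbations of a Lipschitz domain, \eqref{siggraph} is a displacement, and Theorem~\ref{t:iff} holds with $Q$ in place of $E$. In particular, the classical formula holds for all eigenvalues with remainder $o(d)$ if and only if $Q=o(d)$. In a $C^{1,\alpha}$-domain it holds for all eigenvalues with remainder $O(d^{1+\alpha})$ if and only if $Q=O(d^{1+\alpha})$.
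\end{corollary}

By \eqref{interp} below, $Q\le Cd\sum_i\|\nabla w_i\|_{L^2}$. Under the hypotheses of \cite{KT}, the normal shift used there differs from \eqref{siggraph} by $o(d)$ and $O(d^{1+\alpha})$, respectively \cite[Section~5]{KT}. Hence the corollary contains both main theorems of that paper. It also shows that the $C^1$-assumption on $\Oe$ can be dropped and that the slopes need not be small.

Two ideas behind these results come from elsewhere. Replacing a rough boundary by an effective one, located by a boundary layer problem, is the principle of wall laws; see \cite{APV,JM} for periodic roughness. The $H^{1/2}$-norm is familiar from second shape derivatives \cite{DL,LNP}. To our knowledge, the formula \eqref{main} for arbitrary open sets and the necessity statements are new.

Section~\ref{s:prelim} contains inequalities in boundary layers and a lemma on approximate eigenfunctions. In Section~\ref{s:est} we estimate $\rho$, $\vp$ and $U$ near $\Gamma$. Section~\ref{s:two} holds the two main computations, from which the results are derived in Sections~\ref{s:proof} and~\ref{s:end}. Examples are given in Section~\ref{s:ex}.

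\section{Preliminary Results and Definitions}\label{s:prelim}

We write $\|\cdot\|$ for the norm in $L^2(\R^n)$, and integrals without a domain are over $\R^n$. Functions in $H^1_0$ are extended by zero, so $U=\rho$ outside $\Ot$. The parameter $d$ is small. The constants $c,C$ depend only on $\Oe$, $\lambda$, $\alpha$ and the fixed data in the definitions above.

Two cases are treated together. In the \emph{H\"older case}, $\Oe$ is a $C^{1,\alpha}$-domain. In the \emph{general case}, we set $\alpha=1/2$ and use it only as an auxiliary exponent. Put
\[
L_s=\{|\rho|<s\},\qquad t=d+|\rho|,\qquad \rho_\pm=\max(\pm\rho,0),\qquad \eta=\min\bigl(1,(\rho/d-1)_+\bigr).
\]
Thus $\nabla\eta=d^{-1}1_T\nabla\rho$, and $|\nabla\rho|=1$ a.e. We use the norms
\begin{gather*}
\|z\|_d^2=\int_{L_{2d}}(|\nabla z|^2+d^{-2}z^2)\,dx,\qquad
\|z\|_*^2=\int t^\alpha(|\nabla z|^2+t^{-2}z^2)\,dx,\\
\|F\|_\sharp=\operatorname*{ess\,sup}_{\R^n}\bigl(|F|+t^{1-\alpha}|\nabla F|\bigr).
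\end{gather*}
Note that $\|F_1F_2\|_\sharp\le\|F_1\|_\sharp\|F_2\|_\sharp$ and $\|F\|_{W^{1,\infty}}\le Cd^{\alpha-1}\|F\|_\sharp$.

We need some standard facts on sets of finite perimeter \cite[Chapter~5]{EG}. By (A), $S(\Gamma)<\infty$ and $\Gamma$ is the measure-theoretic boundary of $\Oe$. Hence $\Oe$ has finite perimeter, its perimeter measure is $S$, and the Gauss--Green formula holds with an outer normal $\nu$ defined $S$-a.e. The relative isoperimetric inequality gives $S(B(p,r))\ge cr^{n-1}$ for $p\in\Gamma$ and $r<r_0$. By De Giorgi's theorem, for a.e.\ $p\in\Gamma$ the sets $(\Oe-p)/r$ converge in $L^1_{\rm loc}$ to $\{y\cdot\nu(p)<0\}$ as $r\to0$, and the rescaled measures $S$ converge weakly to the surface measure of $\{y\cdot\nu(p)=0\}$. We call such points \emph{regular}.

Fubini's theorem and the two bounds on $S$ give, for $w\ge0$ and small $s$,
\begin{equation}\label{fub}
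c\int_{L_s}w\,dx\le s^{1-n}\int_\Gamma\int_{B(p,2s)}w\,dx\,dS(p)\le C\int_{L_{2s}}w\,dx .
\end{equation}
In particular, $|L_s|\le Cs$, and $|L_s\cap B(p,r)|\le Csr^{n-1}$ for $s\le r$. Summing over dyadic layers, we get
\begin{equation}\label{tint}
\int_{\{\rho>-1\}}t^{\alpha-2}\,dx\le Cd^{\alpha-1}.
\end{equation}
In the same way, Fubini's theorem gives
\begin{equation}\label{Pi}
|\Pi w|\le Cd\|w\|_\infty,\qquad
\Bigl|\int_\Gamma F\,\Pi w\,dS-\int Fw\,dx\Bigr|\le Cd^2\|\nabla F\|_\infty\|w\|_\infty .
\end{equation}

Let $Z_d$ be the space of those $z\in H^1(\R^n)$ that vanish a.e.\ on $\{\rho\le-d\}$. It contains $H^1_0(\Ot)$.

\begin{lemma}\label{l:poinc}
For $z\in Z_d$ we have
\begin{gather}
\|z\|_d+\|z\|_*\le C\|\nabla z\|,\qquad \|z\|_{L^2(\Gamma)}\le C\sqrt d\,\|\nabla z\|,\label{poinc}\\
\|\nabla(Fz)\|\le C\|F\|_\sharp\|\nabla z\|,\qquad \|Fz\|_*\le C\|F\|_\sharp\|z\|_* .\label{mult}
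\end{gather}
Moreover, $\Lambda_i(\Ot)\to\Lambda_i(\Oe)$ as $d\to0$ for each $i$, uniformly in $\Ot$.
\end{lemma}

\begin{proof}
Let $s\ge d$ be small and let $r=C_1s$, with $C_1$ a large constant. For $p\in\Gamma$, the function $z$ vanishes on a subset of $B(p,r)$ of measure at least $c_0r^n-Csr^{n-1}\ge c_0r^n/2$. Poincar\'e's inequality gives $\int_{B(p,r)}z^2\le Cr^2\int_{B(p,r)}|\nabla z|^2$. Integrating in $p$ and using \eqref{fub}, we obtain
\begin{equation}\label{layer}
\int_{L_s}z^2\,dx\le Cs^2\int_{L_{Cs}}|\nabla z|^2\,dx .
\end{equation}
This bounds $\|z\|_d$. To bound $\|z\|_*$, multiply \eqref{layer} by $s^{\alpha-2}$, sum over $s=2^id$, and use Friedrichs' inequality away from $\Gamma$. The sum converges because $\alpha>0$. Then \eqref{mult} follows from the product rule, since $t\le C$ on the support of $z$.

Since $S(B(x,r))\le Cr^{n-1}$ for all balls, the theorem of Meyers and Ziemer \cite{MZ} gives $\int_\Gamma|w|\,dS\le C\int|\nabla w|\,dx$ for compactly supported Lipschitz $w$. With $w=z^2(1-|\rho|/d)_+$ we get $\|z\|^2_{L^2(\Gamma)}\le Cd\|z\|_d^2$ for all $z\in C_c^\infty(\R^n)$. By density this defines the trace on $H^1(\R^n)$, and \eqref{poinc} follows. The Gauss--Green formula and the identity in (B) extend to $H^1(\R^n)$ in the same way.

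Finally, \eqref{layer} also holds for $z\in Z_0$, and it shows that $\eta z\to z$ in $H^1$ as $d\to0$. Thus $Z_0=H^1_0(\Oe)$. By Rellich's theorem and the min-max principle, both $\Lambda_i(\{\rho>-d\})$ and $\Lambda_i(\{\rho>d\})$ tend to $\Lambda_i(\Oe)$. The number $\Lambda_i(\Ot)$ lies between them.
\end{proof}

The next lemma is a standard estimate of Kato--Temple type. It replaces the abstract theorem of \cite{K13} that is used in \cite{KT}.

\begin{lemma}\label{l:quasi}
Let $\vp\mapsto u_\vp$ be a linear map from $X$ to $H^1_0(\Ot)$, and let $b$ be a symmetric bilinear form on $X$ of norm at most $Cd$, with eigenvalues $b_1\le\dots\le b_J$. Suppose that $\gamma,\delta$ are small and that, for normalized $\vp\in X$ and all $z\in H^1_0(\Ot)$,
\[
\|u_\vp-\vp\|\le\gamma,\qquad |q(u_\vp,z)|\le\delta\|\nabla z\|,\qquad |q(u_\vp,u_\vp)-b(\vp,\vp)|\le\delta^2 .
\]
Then $\mu_j-\lambda=b_j+O(\delta^2+\gamma d)$.
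\end{lemma}

\begin{proof}
Expand $u=u_\vp$ in orthonormal eigenfunctions of $\Ot$, with coefficients $c_i$ and eigenvalues $\Lambda_i=\Lambda_i(\Ot)$. The second hypothesis says that $\sum c_i^2(\Lambda_i-\lambda)^2/\Lambda_i\le\delta^2$. By Lemma~\ref{l:poinc}, $|\Lambda_i-\lambda|\ge c\Lambda_i$ unless $m<i\le m+J$. If $P$ is the spectral projection for these $J$ indices, it follows that $\|u-Pu\|_{H^1}\le C\delta$. By orthogonality,
\[
q(Pu,Pu)=b(\vp,\vp)+O(\delta^2),\qquad \|Pu\|^2=1+O(\gamma+\delta^2).
\]
So $\vp\mapsto Pu_\vp$ is an isomorphism of $X$ onto the range of $P$. The form $q$ has the eigenvalues $\mu_j-\lambda$ on this range, and the min-max principle completes the proof.
\end{proof}

\section{Estimates for the functions $\rho$, $\vp$ and $U$}\label{s:est}

For $p\in\Gamma$ and a function $w$, put $w_{p,r}(y)=r^{-1}w(p+ry)$. We first show that $\rho$ is almost harmonic near $\Gamma$.

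\begin{lemma}\label{l:rho}
At every regular point $p$, we have $\rho_{p,r}\to-y\cdot\nu(p)$ locally uniformly and in $H^1_{\rm loc}$ as $r\to0$. Furthermore, there is a function $\theta=\theta(d)\ge d^\alpha$, which tends to zero with $d$ and is $O(d^\alpha)$ in the H\"older case, such that
\begin{equation}\label{rho1}
\Bigl|\int_{\R^n\setminus\Oe}\nabla\rho\cdot\nabla z\,dx-\int_\Gamma z\,dS\Bigr|\le C\theta\sqrt d\,\|\nabla z\|
\end{equation}
for all $z\in Z_d$. If in addition $z$ vanishes outside $L_{2d}$, then
\begin{equation}\label{rho2}
\Bigl|\int\nabla\rho\cdot\nabla z\,dx\Bigr|\le C\theta\sqrt d\,\|\nabla z\| .
\end{equation}
\end{lemma}

\begin{proof}
The two volume bounds in (A) upgrade the $L^1_{\rm loc}$-convergence of $(\Oe-p)/r$ to local Hausdorff convergence of the boundaries. This gives the uniform convergence of $\rho_{p,r}$. The gradients then converge weakly. They and their limit have modulus one, so they converge strongly in $L^2_{\rm loc}$.

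Define
\[
\theta=d^\alpha+\inf_N\Bigl(\|N+\nu\|_{L^2(\Gamma)}+d^{-1/2}\|N-\nabla\rho\|_{L^2(L_{2d})}+d\|\nabla N\|_\infty\Bigr),
\]
where $N$ runs over smooth vector fields with compact support. For fixed $N$, \eqref{fub} and dominated convergence show that the upper limit of the middle term as $d\to0$ is at most $C\|N+\nu\|_{L^2(\Gamma)}$. Hence $\theta\to0$. In the H\"older case, let $N$ be a compactly supported $C^{0,\alpha}$-extension of $-\nu$, mollified at scale $d$. For a.e.\ $x$ we have $\nabla\rho(x)=-\nu(p)$, where $p\in\Gamma$ is nearest to $x$. So all three terms are $O(d^\alpha)$.

By the Gauss--Green formula, the difference in \eqref{rho1} equals
\[
\int_{\R^n\setminus\Oe}\bigl((\nabla\rho-N)\cdot\nabla z-z\operatorname{div}N\bigr)\,dx-\int_\Gamma z\,(N+\nu)\cdot\nu\,dS .
\]
Now \eqref{rho1} follows from \eqref{poinc} and $|L_{2d}|\le Cd$. The same calculation over $\R^n$ has no boundary term and gives \eqref{rho2}.
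\end{proof}

In the next three lemmas we assume (B). We write $k=k_\vp=-\partial_\nu\vp$, so that $\Delta\vp=kS-\lambda\vp$ in $\R^n$. The maximal function
\[
\mathcal Mk(p)=\sup_{r>0}r^{1-n}\int_{B(p,r)}|k|\,dS
\]
belongs to $L^2(\Gamma)$ by the Hardy--Littlewood theorem.

\begin{lemma}\label{l:blow}
Let $\vp\in X$ be normalized. For $p\in\Gamma$ and small $r$,
\begin{equation}\label{dom}
\|\vp_{p,r}\|_{H^1(B(0,4))}\le C\bigl(1+\mathcal Mk(p)\bigr).
\end{equation}
For a.e.\ $p\in\Gamma$, we have $\vp_{p,r}\to k(p)\,(-y\cdot\nu(p))_+$ in $H^1_{\rm loc}(\R^n)$ as $r\to0$.
\end{lemma}

\begin{proof}
Put $A=1+\mathcal Mk(p)$. The gradient $\nabla\vp$ is the convolution of $c_nx/|x|^n$ with $kS-\lambda\vp$. The contribution of $\lambda\vp$ is bounded, because $\vp$ is bounded. The contribution of $kS$ restricted to $B(p,2r)$ has mean modulus at most $CA$ over $B(p,r)$. The contribution of the rest has oscillation over $B(p,r)$ at most
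\[
Cr\int_{|y-p|\ge2r}|k(y)|\,|y-p|^{-n}\,dS(y)\le CA .
\]
Thus $\nabla\vp$ is within $CA$ of a constant vector, in mean over $B(p,r)$. Since $\vp$ and $\nabla\vp$ vanish on a fixed fraction of this ball, the mean of $|\nabla\vp|$ is at most $CA$. By Poincar\'e's inequality, the mean of $|\vp|$ is at most $CAr$. As $-\Delta|\vp|\le\lambda|\vp|$ in $\R^n$, the local maximum estimate gives $|\vp|\le CAr$ in $B(p,r/2)$. Caccioppoli's inequality now yields \eqref{dom}, after a change of $r$ by a constant factor.

Let $p$ be a regular point and a Lebesgue point of $k$, with $\mathcal Mk(p)<\infty$. By \eqref{dom}, the family $\vp_{p,r}$ is bounded in $H^1_{\rm loc}$. Any weak limit $\vp_0$ vanishes on $\{y\cdot\nu(p)>0\}$, and $\Delta\vp_0$ is $k(p)$ times the surface measure of $\{y\cdot\nu(p)=0\}$. So $\vp_0-k(p)(-y\cdot\nu(p))_+$ is harmonic in $\R^n$ and vanishes on a half-space. Hence it is zero. For $\chi\in C_c^\infty(\R^n)$, testing the equation with $\chi\vp_{p,r}$ gives
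\[
\lim_{r\to0}\int\chi|\nabla\vp_{p,r}|^2\,dy=-\int\vp_0\nabla\vp_0\cdot\nabla\chi\,dy=\int\chi|\nabla\vp_0|^2\,dy ,
\]
so the convergence is strong.
\end{proof}

We now fix an accuracy $\eps$. \emph{In the general case, $\eps\in(0,1)$ is arbitrary and $d<d_0(\eps)$. In the H\"older case, $\eps=d^\alpha$.} The constants $c,C$ never depend on $\eps$. An error $O(\eps d)$ is therefore $o(d)$ in the first case and $O(d^{1+\alpha})$ in the second.

\begin{lemma}\label{l:f}
There are a number $K\ge1$, independent of $d$, and a linear map $\vp\mapsto f_\vp$ from $X$ to $C^\infty(\R^n)$, such that
\begin{equation}\label{K}
K^2d^\alpha\le K^2\theta\le C\eps
\end{equation}
and such that, for normalized $\vp$ and $f=f_\vp$,
\begin{equation}\label{f}
\|f\|_\sharp\le K,\qquad \|f-k_\vp\|_{L^2(\Gamma)}\le C\eps,\qquad \|\vp-f\rho_+\|_d\le C\eps\sqrt d .
\end{equation}
In the H\"older case $K\le C$, and $f\ge c$ if $\vp$ is the positive first eigenfunction.
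\end{lemma}

\begin{proof}
In the general case, choose $f_\vp\in C_c^\infty(\R^n)$ with $\|f_\vp-k_\vp\|_{L^2(\Gamma)}\le\eps$ for each $\vp$ in an orthonormal basis of $X$, and extend linearly. This determines $K=K(\eps)$, and \eqref{K} holds for small $d$. By \eqref{fub},
\[
d^{-1}\|\vp-f\rho_+\|_d^2\le C\int_\Gamma\|(\vp-f\rho_+)_{p,d}\|^2_{H^1(B(0,4))}\,dS(p).
\]
By Lemmas~\ref{l:rho} and~\ref{l:blow} and dominated convergence, the right-hand side tends to a constant times $\|k-f\|^2_{L^2(\Gamma)}$. This proves \eqref{f}.

In the H\"older case, $\vp\in C^{1,\alpha}(\overline{\Oe})$ by \cite[Section~8.11]{GT}, so $k\in C^{0,\alpha}(\Gamma)$. The Whitney extension $\tilde k$ of $k$, formed with all Whitney cubes \cite[Chapter~VI]{St}, is linear in $k$ and belongs to $C^{0,\alpha}(\R^n)$. It lies between $\min k$ and $\max k$ and satisfies $|\nabla\tilde k|\le C|\rho|^{\alpha-1}$. Let $f$ be its mollification at scale $d$. Then $\|f\|_\sharp\le C$ and $|f-\tilde k|\le Cd^\alpha$. Comparing with the nearest boundary point, we find that in $\Oe\cap L_{2d}$
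\[
\vp=f\rho+O(d^{1+\alpha}),\qquad \nabla\vp=f\nabla\rho+O(d^\alpha),\qquad \rho\nabla f=O(d^\alpha).
\]
This gives \eqref{f}. The last claim follows from Hopf's lemma, which is valid in $C^{1,\alpha}$-domains \cite{Wi}.
\end{proof}

\begin{lemma}\label{l:pos}
If $\vp>0$ is the first eigenfunction, then $k_\vp\ne0$ a.e.\ on $\Gamma$.
\end{lemma}

\begin{proof}
At a.e.\ point $p$ with $k(p)=0$, Lemma~\ref{l:blow} and the local maximum estimate give $\sup_{B(p,r)}\vp=o(r)$. By Lemma~\ref{l:rho}, such a point is also the vertex of a truncated open cone in $\Oe$. Suppose that these points form a set of positive measure. Then there is a compact subset $\Sigma$ of positive measure and arbitrarily small diameter on which the cones can be taken to be translates of one another. The union of these cones, cut off at a common height, is star-shaped with respect to a ball. It is therefore a Lipschitz domain $D\subset\Oe$, and $\Sigma\subset\partial D$.

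By the maximum principle, a Green function of $D$ is at most a constant times $\vp$ outside a ball around its pole. By Dahlberg's theorem \cite{Da}, the Green function of a Lipschitz domain has a nonzero normal derivative at a.e.\ boundary point. This contradicts $\sup_{B(p,r)}\vp=o(r)$ on $\Sigma$.
\end{proof}

It is convenient to replace $U$ by the function $G=U+\rho_-$. It belongs to $Z_d$, equals $U$ in $\Oe$, and satisfies
\begin{equation}\label{gradG}
\nabla G=1_{\Ot}\nabla U+(1_{\Oe}-1_{\Ot})\nabla\rho .
\end{equation}

\begin{lemma}\label{l:U}
We have $|U|\le d$ in $\Ot$, $|G|\le2d$ in $\R^n$, and
\begin{equation}\label{Uest}
\|\nabla G\|^2\le Cd,\qquad \|G\|_*^2\le Cd^{1+\alpha},\qquad \int_{\Ot}t^{\alpha-1}|\nabla U|\,dx\le Cd^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Since $(\rho-d)_+\in H^1_0(\Ot)$, we have $U-\min(\rho,d)\in H^1_0(\Ot)$. The weak maximum principle gives $|U|\le d$ in $\Ot$, and Dirichlet's principle gives $E\le|L_d|\le Cd$. Outside $\Ot$ we have $G=\rho_+\le d$. Where $\rho\ge2d$, the interior estimate for harmonic functions gives $|\nabla U|\le Cd/t$. The first two inequalities in \eqref{Uest} now follow from \eqref{gradG} and \eqref{tint}. The third follows from $\int_{\Ot}t^\alpha|\nabla U|^2\le Cd^{1+\alpha}$, \eqref{tint} and the Cauchy--Schwarz inequality.
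\end{proof}

In particular, \eqref{Pi} gives $|\sigma^*|\le Cd$ and
\begin{equation}\label{sigT}
\int_\Gamma F\sigma^*\,dS=-\frac1d\int_TFU\,dx+O(\|F\|_\sharp d^{1+\alpha}).
\end{equation}

\section{Two lemmas}\label{s:two}

The first lemma identifies the difference between the two displacements with the energy density of $U$.

\begin{lemma}\label{l:energy}
Let $\sigma$ be a displacement of $\Ot$ and let $\|F\|_\sharp<\infty$. Then
\begin{align}
\int_{\Ot}F|\nabla U|^2\,dx&=\int_{\Ot}F(1-\eta)\nabla\rho\cdot\nabla U\,dx+O(\|F\|_\sharp d^{1+\alpha}),\label{en1}\\
\int_{\Ot}F|\nabla U|^2\,dx&=\int_\Gamma F(\sigma-\sigma^*)\,dS+O(\|F\|_\sharp\theta d).\label{en2}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi$ be the Lipschitz function of $\rho$ that equals $\rho$ for $\rho\le d$ and satisfies $\nabla\xi=(1-\eta)\nabla\rho$. Then $\xi-U\in H^1_0(\Ot)$ and $|\xi-U|\le3d$. Test the equation for $U$ with $F(\xi-U)$. The term containing $\nabla F$ is at most $3d\|F\|_\sharp\int_{\Ot}t^{\alpha-1}|\nabla U|\,dx$, so \eqref{en1} follows from \eqref{Uest}.

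Next let $z=(1-\eta)G$. This function belongs to $Z_d$, vanishes outside $L_{2d}$, and satisfies $|z|\le2d$ and $\|\nabla z\|\le C\sqrt d$. Apply \eqref{rho2} to $Fz$ and use \eqref{mult}. Since $\int|z||\nabla F|\,dx\le C\|F\|_\sharp d^{1+\alpha}$, we obtain
\[
\int F\,\nabla\rho\cdot\nabla z\,dx=O(\|F\|_\sharp\theta d).
\]
On the other hand, \eqref{gradG} gives
\[
\nabla\rho\cdot\nabla z=-d^{-1}U1_T+(1-\eta)1_{\Ot}\nabla\rho\cdot\nabla U+(1_{\Oe}-1_{\Ot}).
\]
Multiply by $F$ and integrate. Evaluating the three terms by \eqref{sigT}, \eqref{en1} and \eqref{disp}, respectively, we arrive at \eqref{en2}.
\end{proof}

Assume (B). For $\vp\in X$ and $f=f_\vp$, define
\begin{equation}\label{uphi}
u_\vp=f(\rho-U)+\eta(\vp-f\rho).
\end{equation}
Both terms belong to $H^1_0(\Ot)$, whatever the regularity of $\Ot$. Equivalently,
\begin{equation}\label{uphi2}
u_\vp=\vp-e-fG,\qquad e=(1-\eta)(\vp-f\rho_+).
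\end{equation}

\begin{lemma}\label{l:u}
For normalized $\vp,\psi\in X$ and all $z\in H^1_0(\Ot)$,
\begin{gather}
\|u_\vp-\vp\|\le CKd,\qquad |q(u_\vp,z)|\le C\sqrt{\eps d}\,\|\nabla z\|,\label{u1}\\
q(u_\vp,u_\psi)=-\int_\Gamma\sigma^*k_\vp k_\psi\,dS+O(\eps d).\label{u2}
\end{gather}
\end{lemma}

\begin{proof}
Write $f=f_\vp$ and $g=f_\psi$. We use \eqref{K} throughout, mostly in the form $K^2d^{1+\alpha}\le C\eps d$.

\emph{Step 1: size of the terms.} The function $e$ vanishes outside $L_{2d}$, and $\|e\|_d\le C\eps\sqrt d$ by \eqref{f}. Together with $|fG|\le2Kd$, this gives the first inequality in \eqref{u1}.

We also need bounds that do not involve $K$. For $p\in\Gamma$ and $|x-p|\le4d$ we have $f(x)^2\le f(p)^2+CK^2d^\alpha$. Since $\|f\|_{L^2(\Gamma)}\le C$, \eqref{fub} gives $\int_{L_{2d}}f^2\,dx\le Cd$. Then \eqref{en1} with $F=f^2$ and the Cauchy--Schwarz inequality give $\int_{\Ot}f^2|\nabla U|^2\,dx\le Cd$. Moreover, $\|G\nabla f\|^2\le CK^2\|G\|_*^2\le Cd$. It follows that
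\begin{equation}\label{size}
\|\nabla(fG)\|+\|fG\|_d+\|f\rho_+\|_d\le C\sqrt d ,
\end{equation}
and the same holds for $g$.

\emph{Step 2: the residual.} Let $z\in H^1_0(\Ot)$. Since $U$ is harmonic in $\Ot$,
\[
\int\nabla G\cdot\nabla(fz)\,dx=-\int_{\R^n\setminus\Oe}\nabla\rho\cdot\nabla(fz)\,dx .
\]
Using \eqref{uphi2} and (B), we therefore find
\begin{align*}
q(u_\vp,z)={}&\int_\Gamma(f-k_\vp)z\,dS-q(e,z)
+\Bigl(\int_{\R^n\setminus\Oe}\nabla\rho\cdot\nabla(fz)\,dx-\int_\Gamma fz\,dS\Bigr)\\
&-\int\nabla f\cdot(G\nabla z-z\nabla G)\,dx+\lambda\int fGz\,dx .
\end{align*}
Each of the three terms in the first line is at most $C\eps\sqrt d\,\|\nabla z\|$ in modulus. For the first we use \eqref{f} and \eqref{poinc}, for the second Step~1, and for the third \eqref{rho1}, \eqref{mult} and $K\theta\le C\eps$. Since $|\nabla f|\le Kt^{\alpha-1}$, the second line is at most $CK\|G\|_*\|z\|_*$. Hence
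\begin{equation}\label{res}
|q(u_\vp,z)|\le C\eps\sqrt d\,\|\nabla z\|+CKd^{(1+\alpha)/2}\|z\|_* .
\end{equation}
By \eqref{poinc} and \eqref{K}, this proves the second inequality in \eqref{u1}.

\emph{Step 3: the quadratic form.} The function
\[
z=u_\psi-\eta\psi=g\bigl((1-\eta)\rho_+-G\bigr)
\]
belongs to $H^1_0(\Ot)$. It satisfies $\|\nabla z\|\le C\sqrt d$ by \eqref{size}, and $\|z\|_*\le CKd^{(1+\alpha)/2}$ by \eqref{mult} and \eqref{Uest}. So \eqref{res} gives
\[
q(u_\vp,u_\psi)=q(u_\vp,\eta\psi)+O(\eps d).
\]
Put $v=u_\vp-\vp=-e-fG$. Both $\eta\psi$ and $\eta v$ belong to $H^1_0(\Oe)$, so $q(\vp,\eta\psi)=q(\psi,\eta v)=0$. Therefore
\[
q(u_\vp,\eta\psi)=q(v,\eta\psi)-q(\psi,\eta v)=\int_T\nabla\eta\cdot(\psi\nabla v-v\nabla\psi)\,dx .
\]
The last integral is bilinear in $\psi$ and $v$, and it is bounded by $C\|\psi\|_d\|v\|_d$. By \eqref{f}, \eqref{size} and the bound on $e$, we may replace $\psi$ by $g\rho_+$ and $v$ by $-fG$ at the cost of $O(\eps d)$. On $T$ we have $\rho_+=\rho$ and $G=U$, so the integral becomes
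\[
\frac1d\int_TfgU\,dx-\int_Tfg\,\rho\nabla\eta\cdot\nabla U\,dx+\int_T\rho U\,\nabla\eta\cdot(f\nabla g-g\nabla f)\,dx .
\]
The third term is $O(K^2d^{1+\alpha})$. For the second, write $\rho\nabla\eta=\nabla\zeta$, where $\zeta$ is a Lipschitz function of $\rho$ that vanishes for $\rho\le d$ and satisfies $|\zeta|\le2d$. Testing the equation for $U$ with $fg\zeta\in H^1_0(\Ot)$ shows that this term equals $\int_{\Ot}\zeta\,\nabla(fg)\cdot\nabla U\,dx$. By \eqref{Uest}, this is $O(K^2d^{1+\alpha})$. By \eqref{sigT}, the first term is $-\int_\Gamma\sigma^*fg\,dS+O(K^2d^{1+\alpha})$. Finally, $|\sigma^*|\le Cd$, and
\begin{equation}\label{L1}
\|fg-k_\vp k_\psi\|_{L^1(\Gamma)}\le C\eps
\end{equation}
by \eqref{f}. This proves \eqref{u2}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:iff}}\label{s:proof}

Let $b(\vp,\psi)=-\int_\Gamma\sigma^*k_\vp k_\psi\,dS$. This form has norm at most $Cd$, and its eigenvalues are $\kappa_j(\sigma^*)$. By Lemma~\ref{l:u}, we may apply Lemma~\ref{l:quasi} with $\delta^2=C\eps d$ and $\gamma=CKd$. Since $Kd\le C\eps$, we obtain
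\begin{equation}\label{final}
|\mu_j-\lambda-\kappa_j(\sigma^*)|\le C\eps d .
\end{equation}
Neither $C$ nor $d_0(\eps)$ depends on $\Ot$, so Theorem~\ref{t:main} is proved.

We turn to Theorem~\ref{t:iff}. For normalized $\vp\in X$, \eqref{en2} with $F=f_\vp^2$ and \eqref{L1} give
\begin{equation}\label{gap}
\int_\Gamma(\sigma-\sigma^*)k_\vp^2\,dS=\int_{\Ot}f_\vp^2|\nabla U|^2\,dx+O(\eps d).
\end{equation}
The left-hand side is the difference between the quadratic forms that define $\kappa_j(\sigma^*)$ and $\kappa_j(\sigma)$. The integral on the right lies between $0$ and $K^2E$. By the min-max principle and \eqref{final},
\[
-C\eps d\le R_j\le K^2E+C\eps d .
\]
This proves (i) and the first part of (iii). Since $K$ does not depend on $d$, it also proves the first part of (ii). For the first eigenvalue in the H\"older case, $J=1$ and $f_\vp\ge c$, so \eqref{gap} and \eqref{final} give the rest of (iii).

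It remains to prove the converse in (ii). Let $\lambda$ be the first eigenvalue, and suppose that $R_1=o(d)$ along a sequence. Every subsequence has a further subsequence along which $(\sigma-\sigma^*)/d$ converges weakly-$*$ in $L^\infty(\Gamma)$ to some function $\beta$. By \eqref{en2} with fixed nonnegative $F\in C_c^\infty(\R^n)$, we have $\beta\ge0$. With $F=1$ we get $E/d\to\int_\Gamma\beta\,dS$. By Theorem~\ref{t:main},
\[
0=\lim\frac{R_1}{d}=\int_\Gamma\beta\,k_\vp^2\,dS .
\]
Lemma~\ref{l:pos} now gives $\beta=0$. Hence $E=o(d)$. \qed

\section{Proof of Theorem \ref{t:B} and Corollary \ref{c:graph}}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The first assertion follows from Theorem~\ref{t:main} and $|\sigma^*|\le Cd$. For the second, let $\Ot=\{\rho>d\}$ and suppose that $\mu_J-\lambda=O(d)$ along a sequence $d\to0$. Then $0\le\mu_j-\lambda=O(d)$ for all $j$. We show that (B) holds.

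Let $u$ be a normalized eigenfunction for $\mu_j$. Write $u=\vp+w$, where $\vp\in X$ and $w\in H^1_0(\Oe)$ is orthogonal to $X$. Then
\[
q(w,w)=\mu_j-\lambda,\qquad q(w,z)=(\mu_j-\lambda)\int uz\,dx\quad\text{for }z\in H^1_0(\Ot).
\]
We claim that $\|\nabla w\|^2=O(d)$. Otherwise $\|\nabla w\|^2/d\to\infty$ along a subsequence, and we may assume that $w/\|\nabla w\|$ converges to some $w_0$, weakly in $H^1_0(\Oe)$ and strongly in $L^2$. The second identity shows that $w_0\in X$. As $w_0$ is also orthogonal to $X$, it is zero. But the first identity gives $1-\lambda\|w_0\|^2=0$, a contradiction.

Consequently, the $X$-components of $J$ orthonormal eigenfunctions form an almost orthonormal basis of $X$. Each of them satisfies $\nabla\vp=-\nabla w$ a.e.\ on $L_d$. Therefore, along the sequence,
\begin{equation}\label{crit}
\int_{L_d}|\nabla\vp|^2\,dx\le Cd\quad\text{for all normalized }\vp\in X .
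\end{equation}
Let $z\in C_c^\infty(\R^n)$ and $\chi=(1-|\rho|/d)_+$. The restriction of $(1-\chi)z$ to $\Oe$ belongs to $H^1_0(\Oe)$. Hence, by \eqref{crit} and \eqref{fub},
\[
|q(\vp,z)|=|q(\vp,\chi z)|\le d^{-1}\|\nabla\vp\|_{L^2(L_d)}\|z\|_{L^2(L_d)}+o(1)\le C\|z\|_{L^2(\Gamma)}+o(1).
\]
Letting $d\to0$ and applying the Riesz representation theorem, we obtain (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:graph}]
Integration in $y_n$ gives
\[
\int\chi_iF(1_{\Ot}-1_{\Oe})\,dx=\int(\chi_iF)(y',h_i^{(1)}(y'))\,w_i(y')\,dy'+O(d^2\|F\|_{W^{1,\infty}}).
\]
Since $dy'=a_i\,dS$, the function \eqref{siggraph} is a displacement. It now suffices to prove that
\begin{equation}\label{EQ}
cQ-C\eps d\le E\le CQ+C\eps d .
\end{equation}
We shall use the interpolation inequality
\begin{equation}\label{interp}
[v]^2\le C\|v\|_{L^2(B_i')}\|\nabla v\|_{L^2(B_i')} .
\end{equation}
To verify it, bound the squared $L^2$-norm of $v(\cdot+z')-v$ on $B_i'\cap(B_i'-z')$ by $\min(4\|v\|_{L^2}^2,|z'|^2\|\nabla v\|_{L^2}^2)$ and integrate against $|z'|^{-n}\,dz'$.

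Let $v_i(y')=\rho(y',h_i^{(2)}(y'))$. The domains $\Ot$ are uniformly Lipschitz. By the trace and extension theorems, the infimum of $\|v\|^2_{H^1(\Ot)}$ over $v\in\rho+H^1_0(\Ot)$ is therefore comparable to $\sum_i(\|v_i\|_{L^2(B_i')}^2+[v_i]^2)$, with uniform constants. This infimum lies between $E$ and $E+Cd^2$, and $|v_i|\le d$. Hence $E+d^2$ is comparable to $\sum_i[v_i]^2+d^2$.

Wherever $h_i^{(1)}$ is differentiable, $\rho(y',h_i^{(1)}(y')+s)=a_i(y')s+o(s)$. In the H\"older case the remainder is $O(|s|^{1+\alpha})$. By dominated convergence, $\|v_i+a_iw_i\|_{L^2(B_i')}\le C\eps d$, after decreasing $d_0(\eps)$ if necessary. Mollifying $a_i$, at a fixed scale in the general case and at scale $d$ in the H\"older case, we find $\tilde a_i$ on $B_i'$ with
\[
c\le\tilde a_i\le1,\qquad \|\tilde a_i-a_i\|_{L^2}\le C\eps,\qquad d\,|\nabla\tilde a_i|\le C\eps .
\]
The function $v_i+\tilde a_iw_i$ has a bounded gradient and $L^2$-norm at most $C\eps d$. So \eqref{interp} gives $[v_i+\tilde a_iw_i]^2\le C\eps d$, and also $d^2[\tilde a_i]^2\le C\eps d$. Since
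\[
c[w_i]-Cd[\tilde a_i]\le[\tilde a_iw_i]\le[w_i]+Cd[\tilde a_i],
\]
we obtain \eqref{EQ}.
\end{proof}

\section{Examples and counterexamples}\label{s:ex}

\noindent{\bf Oscillating boundaries.} Let $\Oe$ be a Lipschitz domain, and perturb it inside one cylinder, away from the other cylinders. Let $\chi$ be a smooth cut-off function supported in $B_1'$ and equal to $1$ on a ball. Let $\omega$ be a nonconstant $\mathbf Z^{n-1}$-periodic Lipschitz function with $|\omega|\le1$. For $0<A\le\ell$ and small $\ell$,
\[
cA^2/\ell\le[A\chi\,\omega(\cdot/\ell)]^2\le CA^2/\ell .
\]
The upper bound is \eqref{interp}, and the lower bound follows by summing over period cells. Corollary~\ref{c:graph} has the following consequences.

If $w_1=d\chi\,\omega(\cdot/d)$, the classical formula fails for the first eigenvalue. Thus the phenomenon found in \cite{KT} for a periodic strip occurs in every Lipschitz domain and for every nonconstant profile. If $w_1=d\chi\,\omega(\cdot/d^{1-\beta})$ and $\Oe$ is of class $C^{1,\alpha}$ with $0<\beta<\alpha$, then the error $R_1$ for the first eigenvalue has the exact order $d^{1+\beta}$. If instead
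\[
w_1=\tfrac12d\chi+d^2\chi\,\omega(\cdot/d^2),
\]
then the slopes do not tend to zero, even in $L^2$. Nevertheless $Q=O(d^2)$, so the classical formula holds, with remainder $O(d^{1+\alpha})$ in the H\"older case.

\medskip\noindent{\bf Polyhedra.} Let the domain $\Oe$ be the interior of a finite union of closed $n$-simplices of a triangulation of $\R^n$. Then (A) holds, although $\Oe$ need not be Lipschitz, as two crossed bricks show. The boundary $\Gamma$ is covered by finitely many closed simplices lying outside $\Oe$. Removing one of them from a large ball gives a Lipschitz domain $D_i\supset\Oe$.

Let $v_i\in H^1_0(D_i)$ solve $-\Delta v_i=1$. By the maximum principle, $|\vp|\le Cv_i$. The non-tangential maximal function of $\nabla v_i$ is in $L^2(\partial D_i)$ by \cite{JK}, so the integral of $v_i^2$ over the $2d$-neighbourhood of $\partial D_i$ is $O(d^3)$. Hence $\int_{L_{2d}}\vp^2\,dx=O(d^3)$, and Caccioppoli's inequality gives \eqref{crit}. As we saw in Section~\ref{s:end}, this implies (B).

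\medskip\noindent{\bf A domain where (B) fails.} Fix $0<r<1/10$ and put $x_j=(2r^j,0)\in\R^2$. The domain
\[
\Oe=B(0,1)\setminus\Bigl(\{0\}\cup\bigcup_{j\ge1}\overline{B(x_j,r^j)}\Bigr)
\]
satisfies (A), with $c_0$ depending on $r$. Let $\vp>0$ be the first eigenfunction, and let $m_j$ be its minimum on $|x|=4r^j$. Harnack's inequality gives $\vp\ge cm_j$ on the circles $|x|=r^j/2$ and $|x-x_j|=3r^j/2$, with $c$ independent of $j$ and $r$.

Since $\vp$ is superharmonic, we can compare it with logarithms in the annuli $3r^{j+1}<|x|<r^j/2$ and $r^j<|x-x_j|<3r^j/2$. This gives
\[
m_{j+1}\ge\frac{c\,m_j}{\log(1/r)},\qquad |\partial_\nu\vp|\ge c\,m_jr^{-j}\quad\text{on }\partial B(x_j,r^j).
\]
The integral of $(\partial_\nu\vp)^2$ over the $j$th circle is thus at least $cm_j^2r^{-j}$, which tends to infinity if $r$ is small enough. So (B) fails. By Theorem~\ref{t:B}, no first-order formula can hold for all perturbations of this domain.

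\end{document}
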